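\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.1in,8.8in},centering]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\ol}{\overline}
\newcommand{\nrm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{assumption}[1]
  {\par\medskip\noindent\textbf{Assumption (#1).}\ }{\par\medskip}
\numberwithin{equation}{section}

\title{Travelling waves for periodic lattice systems of\\
FitzHugh-Nagumo type without scale separation}
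\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct nonlinearly stable travelling pulses for the discrete FitzHugh-Nagumo
system with periodic coefficients and slow recovery. The period and the ratios
between the diffusion coefficients are arbitrary. For excitable kinetics that are
homogeneous or nearly so, it suffices that the front of the associated Nagumo
equation advances, and we give an explicit criterion for this. Stable pulses were
previously obtained by Schouten-Straatman and Hupkes for period two and
scale-separated diffusion.

We also strengthen their existence and stability theorems for general
reaction-diffusion systems. We allow any periodic pattern of rapidly diffusing
sites, remove the definiteness and skew-symmetry conditions on the kinetics, and
obtain a convergence rate and uniform stability constants.
\end{abstract}

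\section{Introduction}

The subject of this paper is the FitzHugh-Nagumo lattice differential equation (LDE)
\begin{equation}\label{fhn}
\dot u_j=d_j(\Delta u)_j+g(u_j;a_j)-w_j,\qquad
\dot w_j=\rho\, r_j[u_j-\gamma_jw_j],\qquad j\in\Z,
\end{equation}
where
\begin{equation}
(\Delta u)_j=\kappa_j(u_{j+1}-u_j)-\kappa_{j-1}(u_j-u_{j-1}),\qquad
g(u;a)=u(1-u)(u-a).
\end{equation}
The coefficients $\mu=(d_j,\kappa_j,a_j,r_j,\gamma_j)_j$ are positive and
$N$-periodic, and $\rho>0$ is small. Schouten-Straatman and Hupkes \cite{SH} found
stable pulses when $N=2$, $\kappa_j=1$ and $d_j$ alternates between $1$ and
$\varepsilon^{-2}$ with $0<\varepsilon\ll1$. We show that stable pulses exist for any
period and without scale separation. For instance, if $\kappa_j=r_j=1$,
$a_j=a\in(0,\frac12)$ and $\gamma_j=\gamma$, then they exist for all small $\rho$ as
soon as
\begin{equation}\label{example}
\min_jd_j>\frac{2N^2a^2}{1-2a},\qquad \gamma<\frac9{(1-2a)(2-a)}.
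\end{equation}
For the alternating coefficients of \cite{SH} and $a<\frac14$, the first inequality
holds for every $0<\varepsilon\le1$. We also return to the general systems of
\cite{SH} and prove both main theorems of that paper with weaker hypotheses and
stronger conclusions.

\paragraph{Signal propagation}
Equation \eqref{fhn} models a myelinated nerve fibre, with $u_j$ the potential at the
$j$-th node of Ranvier. For small $\rho$ a pulse consists of a front and a back,
separated by a plateau whose length is of order $1/\rho$. For the FitzHugh-Nagumo PDE,
Jones \cite{J} and Yanagida \cite{Y} proved stability by locating the two critical
eigenvalues that these interfaces produce. On the homogeneous lattice, pulses were
described asymptotically by Carpio and Bonilla \cite{CB}. Hupkes and Sandstede
\cite{HS1,HS2} proved their existence and stability using exponential dichotomies and
Lin's method. Infinite-range interactions are treated in \cite{FS,SH2}.

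\paragraph{Periodicity}
Scalar periodic problems are well understood. Elmer and Van Vleck \cite{EV} studied
fronts for a piecewise linear nonlinearity, and Chen, Guo and Wu \cite{CGW} built a
general theory on the comparison principle. The system \eqref{fhn} has no such
principle, and the earlier results that we know of perturb from a spatially
homogeneous limit. Gurevich and Reichelt \cite{GR} use homogenization for the PDE with
rapidly oscillating coefficients. In \cite{SH}, the closest work to ours, the odd
sites drop out as $\varepsilon\downarrow0$ and leave the pulse of \cite{HS1}. Its
authors point out that this places a strong restriction on the diffusion
coefficients. We perturb from $\rho=0$ instead. The limiting problem is then still
periodic, but it is scalar.

\paragraph{Wave equations}
We look for solutions $(u_j,w_j)(t)=(\ol u_j,\ol w_j)(j+ct)$ whose profiles are
$N$-periodic in $j$. Viewed as $\R^N$-valued functions, these solve the functional
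differential equation of mixed type
\begin{equation}\label{mfde}
c\ol u'=\D\ol u+G(\ol u)-\ol w,\qquad c\ol w'=\rho R(\ol u-\Gamma\ol w).
\end{equation}
Here $G(u)_j=g(u_j;a_j)$, $R=\diag(r_j)$, $\Gamma=\diag(\gamma_j)$ and
\begin{equation}
(\D u)_j(\xi)=d_j\kappa_j[u_{j+1}(\xi+1)-u_j(\xi)]
+d_j\kappa_{j-1}[u_{j-1}(\xi-1)-u_j(\xi)].
\end{equation}
On constant functions $\D$ acts as an $N\times N$ matrix, which we also denote by $\D$.

\paragraph{Local limits}
Like Faye and Scheel \cite{FS}, we glue the front to the back using Fredholm theory.
We prescribe the length of the plateau and solve for $\rho$, which makes the problem
uniformly smooth. Our linear estimates are proved by contradiction and compactness, an
idea that goes back in this context to Bates, Chen and Chmaj \cite{BCC}. We recentre a
sequence of counterexamples where it is largest. Each limit solves a linearized
Nagumo equation, to which the comparison principle does apply.

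For stability we use exponential weights, as in \cite{HS2,CRS}. A one-sided weight
makes the coupling to the recovery variable $O(\rho)$ and forces an unstable
eigenfunction to concentrate at the back. Subtracting the derivative of the pulse
there leaves a forcing term of one sign, which the comparison principle forbids.

\paragraph{Overview}
The results are stated in \S\ref{s:main}, and the limit $\rho=0$ is studied in
\S\ref{s:lim}. We construct the pulses in \S\ref{s:ex} and prove their spectral
stability in \S\ref{s:spec}. Waves for general systems with fast sites are
constructed in \S\ref{s:fast}. Nonlinear stability is proved for both settings in
\S\ref{s:nl}, using the shifted return map of Chow, Mallet-Paret and Shen \cite{CMS}.

\section{Main Results}\label{s:main}

We first fix our terminology, for any $N$-periodic LDE with finite-range
interactions. A \emph{travelling wave} is a solution $U_j(t)=\ol U_j(j+ct)$ with
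$c\ne0$ and $\ol U_{j+N}=\ol U_j$, whose profile has limits at $\pm\infty$. It is a
\emph{pulse} if it is non-zero and both limits vanish. The profile solves an equation
$c\ol U'=\mathcal G(\ol U)$, with linearization
$\LL=c\partial_\xi-D\mathcal G(\ol U)$. The limiting operators
$D\mathcal G(\ol U(\pm\infty))$ act on plane waves $e^{i\omega\xi}V$ through matrices
$\mathcal A_\pm(\omega)$. We call the wave \emph{spectrally stable} if the following
hold.
\begin{itemize}
\item[(s1)] The matrices $\mathcal A_\pm(\omega)$ are Hurwitz for all $\omega\in\R$,
that is, their eigenvalues have negative real part.
\item[(s2)] If $\Re\lambda\ge0$, $|\Im\lambda|\le\pi|c|/N$ and $V\neq0$ is a bounded
solution of $(\LL+\lambda)V=0$, then $\lambda=0$ and $V$ is a multiple of $\ol U'$.
The equation $\LL V=\ol U'$ has no bounded solution.
\end{itemize}
We call it \emph{nonlinearly stable} if there are $\delta,C,\beta>0$ with the
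following property. For every $1\le p\le\infty$, each solution $\tilde U$ with
$E_0=\nrm{\tilde U(0)-U(0)}_{\ell^p}<\delta$ exists for $t\ge0$ and satisfies
\begin{equation}\label{nlstab}
\nrm{\tilde U(t)-U(t+\theta)}_{\ell^p}\le Ce^{-\beta t}E_0,\qquad t\ge0,
\end{equation}
for some $\theta\in\R$. Inequalities between vectors are meant componentwise.

\subsection{Pulses without scale separation}

Our assumption describes a singular pulse. It consists of a slow orbit with two
jumps, which are bridged by a monotone front and back of equal speed. We write
$A(P)=\D+DG(P)$ for $P\in\R^N$.

\begin{assumption}{HP}
There are $c_0>0$, $\vartheta_0>0$ and $\R^N$-valued functions $P,W,\phi_f,\phi_b$
with the following properties.
\begin{itemize}
\item[(i)] $W$ is continuous on $\R$, while $P$ is $C^1$ on $\R\setminus\{0,1\}$ with
one-sided limits at $0$ and $1$. Both vanish for $s<0$ and tend to zero as
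$s\to\infty$. For $s\notin\{0,1\}$ we have
\begin{equation}\label{slow}
\D P+G(P)=W,\qquad W'=\vartheta_0R(P-\Gamma W).
\end{equation}
\item[(ii)] $A(\ol P)$ is Hurwitz for all $\ol P$ in the closure $\mathcal P$ of the
range of $P$.
\item[(iii)] $\phi_f$ and $\phi_b$ are $C^1$, with $\phi_f'>0>\phi_b'$,
$\phi_f(\pm\infty)=P(0^\pm)$, $\phi_b(\pm\infty)=P(1^\pm)$ and
\begin{equation}\label{frontback}
c_0\phi_f'=\D\phi_f+G(\phi_f),\qquad c_0\phi_b'=\D\phi_b+G(\phi_b)-W(1).
\end{equation}
\item[(iv)] $W'(1^-)>0$.
\end{itemize}
\end{assumption}

\begin{theorem}[{See \S\ref{s:ex}, \S\ref{s:spec} and \S\ref{s:nl}}]\label{t:pulse}
Let $N\ge1$ and suppose that the coefficients $\mu_0$ satisfy (HP). There are
$\rho_*,\delta_*>0$ such that \eqref{fhn} has a spectrally and nonlinearly stable
pulse whenever $0<\rho<\rho_*$ and $|\mu-\mu_0|<\delta_*$. Its speed tends to $c_0$ as
$(\rho,\mu)\to(0,\mu_0)$.
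\end{theorem}

For homogeneous kinetics, (HP) reduces to a condition on the Nagumo front alone.

\begin{corollary}[{See \S\ref{s:lim}}]\label{c:pulse}
Let $d_j,\kappa_j>0$ be $N$-periodic, and let $(a_j,r_j,\gamma_j)=(a,1,\gamma)$ with
\begin{equation}\label{gamma}
0<a<\tfrac12,\qquad 0<\gamma<\frac9{(1-2a)(2-a)}.
\end{equation}
Suppose that $c_0\phi'=\D\phi+G(\phi)$ has a solution with $c_0>0$, $\phi'>0$,
$\phi(-\infty)=0$ and $\phi(\infty)=\mathbf 1=(1,\dots,1)$. Then these coefficients
satisfy (HP), so Theorem \ref{t:pulse} applies. Such a front exists whenever
\begin{equation}\label{explicit}
d_{\min}>\frac{2N^2a^2}{1-2a}\,\frac{\kappa_{\max}}{\kappa_{\min}^2}.
\end{equation}
\end{corollary}

Any given diffusion coefficients satisfy \eqref{explicit} for small $a$. The theorem
then allows $a_j$, $r_j$ and $\gamma_j$ to vary by an amount $\delta_*$ that does not
shrink with $\rho$. The constants $\rho_*$ and $\delta_*$ depend on $\mu_0$, and we do
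not verify (HP) for strongly heterogeneous kinetics.

\subsection{General systems with fast sites}

Next we consider the $N$-periodic system
\begin{equation}\label{gen}
\dot u_j=D_j(\Delta u)_j+f_j(u_j,w_j),\qquad \dot w_j=g_j(u_j,w_j),
\end{equation}
with $u_j\in\R^n$, $w_j\in\R^k$ and positive diagonal matrices $D_j$. We fix an
$N$-periodic set $\F\subsetneq\Z$ of \emph{fast sites}. Our small parameter is
$m=(D_j^{-1})_{j\in\F}$, and $|m|$ denotes its largest entry. The entries of $m$ need
not be comparable to each other. All other data are fixed.

\begin{assumption}{HN}
The functions $f_j,g_j$ are $C^3$ and vanish at $N$-periodic states
$U_j^\pm=(u^\pm,w_j^\pm)$.
\end{assumption}

At $m=0$ the equation for $u_j$ with $j\in\F$ becomes $(\Delta u)_j=0$. This
determines $u|_\F=\mathcal Ix$ by interpolation from the remaining variables
$x=(u|_{\Z\setminus\F},w)$. The resulting LDE for $x$ is the \emph{reduced system}.

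\begin{assumption}{HW}
The reduced system has a travelling wave $(\ol x_0,c_0)$. The associated profile
$\ol U_0$, with fast components $\mathcal I\ol x_0$, connects $U^-$ to $U^+$.
\end{assumption}

\begin{assumption}{HS}
The linearization $\LL_0:H^1\to L^2$ of the reduced wave equation is Fredholm of
index zero. Its kernel is spanned by $\ol x_0'$, which is not in its range.
\end{assumption}

\begin{theorem}[{See \S\ref{s:fast}}]\label{t:ex}
Suppose that (HN), (HW) and (HS) hold. For all small $|m|$, the system \eqref{gen}
has a travelling wave $(\ol U_m,c_m)$ with
\begin{equation}\label{rate}
\nrm{\ol U_m-\ol U_0}_{H^2}+|c_m-c_0|\le C|m|.
\end{equation}
Up to translation it is the only wave in an $H^1\times\R$-neighbourhood of
$(\ol U_0,c_0)$. Neither $C$ nor this neighbourhood depends on $m$.
\end{theorem}

\begin{theorem}[{See \S\ref{s:nl}}]\label{t:stab}
Suppose that (HN) and (HW) hold and that $(\ol x_0,c_0)$ is spectrally stable. Then
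(HS) holds, and for small $|m|$ the waves $(\ol U_m,c_m)$ are nonlinearly stable with
constants $\delta,C,\beta$ that do not depend on $m$.
\end{theorem}

For $\F=\emptyset$ this is the known passage from spectral to nonlinear stability
\cite{CMS,HS2}. The setting of \cite[Thms.~2.1 and 2.2]{SH} is $N=2$, $\kappa_j=1$,
$\F=2\Z+1$ and $|m|\sim\varepsilon^2$. Its hypotheses imply ours, as we check in
\S\ref{s:fast}. Even in that setting there are three gains.
\begin{itemize}
\item Assumption (HN2) of \cite{SH} is not needed. It asks for negative definite
Jacobians at the end states, or for negative definite diagonal blocks together with a
global skew-symmetry.
\item Convergence without a rate is replaced by an $O(\varepsilon^2)$ bound, and no
weight $\varepsilon$ is placed on the second derivative of the odd profiles.
\item The stability constants are uniform in $\varepsilon$.
\end{itemize}

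Combining the theorems gives pulses with arbitrary kinetics on the fast sites.

\begin{corollary}[{See \S\ref{s:nl}}]\label{c:mix}
List the sites outside $\F$ in increasing order as $(j_i)$, and set
$\tilde\kappa_i=(\sum_{j_i\le j<j_{i+1}}\kappa_j^{-1})^{-1}$. Suppose that
$(d_{j_i},\tilde\kappa_i,a_{j_i},r_{j_i},\gamma_{j_i})_i$ satisfies (HP), and let
$a_j,r_j,\gamma_j>0$ be arbitrary for $j\in\F$. For each small $\rho>0$, the LDE
\eqref{fhn} has a nonlinearly stable pulse once $\min_{j\in\F}d_j$ is large enough.
\end{corollary}

With Corollary \ref{c:pulse} this recovers the pulses of \cite[Cor.~2.3]{SH}. The
bound on $\gamma$ in \eqref{gamma} is larger than the bound $4(1-a)^{-2}$ used there.

\section{The limiting system}\label{s:lim}

Here we study the linear equations that arise as local limits, and we verify (HP) for
homogeneous kinetics. Under (HP) we write
\[
L_\#=c_0\partial_\xi-\D-DG(\phi_\#)\quad(\#\in\{f,b\}),\qquad
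L_{\ol P}=c_0\partial_\xi-\D-DG(\ol P)\quad(\ol P\in\mathcal P).
\]

\begin{proposition}\label{p:liou}
Suppose that (HP) holds and that $\eta>0$ is small. Let $\Re\lambda\ge0$ and let
$v\in C^1(\R;\C^N)$ satisfy $v(\xi)=O(e^{\eta|\xi|})$.
\begin{itemize}
\item[(i)] If $(L_{\ol P}+\lambda)v=0$ for some $\ol P\in\mathcal P$, then $v=0$.
\item[(ii)] If $v$ is real and $L_\#v\ge0$ or $L_\#v\le0$, then $v$ is a multiple of
$\phi_\#'$. In particular $L_\#v=0$.
\item[(iii)] If $(L_\#+\lambda)v=0$ with $v\ne0$ and $|\Im\lambda|<2\pi c_0/N$, then
$\lambda=0$ and $v$ is a multiple of $\phi_\#'$.
\end{itemize}
\end{proposition}

We use two results from the literature. The first is due to Mallet-Paret
\cite[Thm.~A and \S\S4--5]{MP}.
\begin{itemize}
\item[(MP)] Suppose that $ic\omega+\lambda-\mathcal A_\pm(\omega)$ is invertible for all
$\omega\in\R$. Then $\LL+\lambda:W^{1,p}\to L^p$ is Fredholm for $1\le p\le\infty$. Its
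kernel and that of its formal adjoint do not depend on $p$ and consist of
exponentially decaying functions. Its range is the annihilator of the adjoint kernel.
If the coefficients are constant, then $\LL+\lambda$ is inverted by convolution with
an integrable function.
\end{itemize}
The second is the existence and monotonicity theory of \cite{CGW}, stated for
$a_j=a\in(0,1)$.
\begin{itemize}
\item[(CGW)] Suppose that $A(u)$ has a positive eigenvalue for each $u\in(0,1)^N$ with
$\D u+G(u)=0$. Then the LDE $\dot u_j=d_j(\Delta u)_j+g(u_j;a)$ has a solution
$\phi_j(j+ct)$ with $c\in\R$, $\phi_{j+N}=\phi_j$, $0\le\phi\le\mathbf 1$,
$\phi(-\infty)=0$ and $\phi(\infty)=\mathbf1$. If $c\ne0$, then $\phi$ is increasing.
\end{itemize}

\subsection{Comparison arguments}

The arguments here are of the usual sliding type; compare \cite{CGW}. Let $Q(\xi)$ be
a bounded, continuous, real diagonal matrix. A locally Lipschitz function $y$ is a
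\emph{supersolution} if $c_0y'-\D y-Qy\ge0$ almost everywhere.

For $\ol P\in\mathcal P$ the matrix $A(\ol P)$ is Hurwitz with non-negative
off-diagonal entries, so
$\mathbf e=-A(\ol P)^{-1}\mathbf1=\int_0^\infty e^{tA(\ol P)}\mathbf 1\,dt$ is positive.
The function $B(\xi)=\cosh(2\eta\xi)\mathbf e$ satisfies
$L_{\ol P}B=\cosh(2\eta\xi)(\mathbf1+O(\eta))$. Since $\mathcal P$ is compact, for all
small $\eta$ we have
\begin{equation}\label{barrier}
c_0B'-\D B-QB\ge\tfrac12\mathbf1\qquad\text{wherever }|Q(\xi)-DG(\ol P)|\le\eta .
\end{equation}

\begin{lemma}\label{l:max}
(a) Let $\Omega$ be $\R$ or an open half-line, with $|Q-DG(\ol P)|\le\eta$ on $\Omega$.
Let $y=O(e^{\eta|\xi|})$ be a supersolution on $\Omega$ that is non-negative at the
points of $\R\setminus\Omega$ within distance one of $\Omega$. Then $y\ge0$ on $\Omega$.

(b) A non-negative supersolution on $\R$ is either strictly positive or identically
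zero. This part only requires $c_0>0$.
\end{lemma}
\begin{proof}
(a) Take the least $\epsilon\ge0$ for which $\tilde y=y+\epsilon B\ge0$ on $\Omega$. If
$\epsilon>0$, then $y=o(B)$ gives $\tilde y_j(\xi_0)=0$ for some $j$ and
$\xi_0\in\Omega$. By \eqref{barrier}, $c_0\tilde y_j'+C\tilde y_j\ge\epsilon/2$ near
$\xi_0$ for some $C$. Thus $\tilde y_j<0$ just to the left of $\xi_0$, a contradiction.

(b) For some $C$ we have $c_0y_j'+Cy_j\ge d_j\kappa_jy_{j+1}(\cdot+1)\ge0$. If
$y_j(\xi_0)=0$, then $y_j=0$ on $(-\infty,\xi_0]$, and hence $y_{j+1}=0$ on
$(-\infty,\xi_0+1]$. Iterating and using periodicity in $j$ gives $y=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:liou}]
Suppose that $c_0v'+\lambda v=\D v+Qv$, and let $|v|$ be the vector of moduli. Almost
everywhere,
\begin{equation}\label{kato}
c_0|v|'-\D|v|-Q|v|\le-(\Re\lambda)|v|\le0 .
\end{equation}
So $-|v|$ is a supersolution, and (i) follows from Lemma \ref{l:max}(a).

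Now take $Q=DG(\phi_\#)$ and $\psi=|\phi_\#'|$, which is bounded and positive with
$L_\#\psi=0$. Let $y=O(e^{\eta|\xi|})$ be a supersolution on $\R$. Choose $\xi_*$ so
that Lemma \ref{l:max}(a) applies on the half-lines $\pm\xi>\xi_*$. Let $t\in\R$ be
minimal with $y+t\psi\ge0$ on $[-\xi_*-1,\xi_*+1]$. Then $y+t\psi\ge0$ on $\R$, and one
of its components has a zero. Lemma \ref{l:max}(b) gives $y=-t\psi$, which proves (ii).

In case (iii) we apply this to $y=-|v|$ and find $|v|=t\psi$ with $t>0$. Write
$v_j=t\psi_je^{i\theta_j}$. Both inequalities in \eqref{kato} are now equalities, so
$\Re\lambda=0$ and $\theta_{j+1}(\xi+1)=\theta_j(\xi)$ modulo $2\pi$. The equation
reduces to $c_0\theta_j'=-\Im\lambda$. Going through one period gives
$N\Im\lambda/c_0\in2\pi\Z$, so $\lambda=0$. We finish by applying (ii) to $\Re v$ and
$\Im v$.
\end{proof}

\subsection{The rest state}

We give $\C^N$ the inner product $\ip{v,z}=\sum_jd_j^{-1}v_j\bar z_j$. The symbol of
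$\D$ is then self-adjoint, with quadratic form
$-\sum_j\kappa_j|e^{i\omega}v_{j+1}-v_j|^2$. In particular $\D$ is non-positive on
$L^2(\R;\C^N)$.

\begin{lemma}\label{l:rest}
For all positive $\mu$ and $\rho$, the linearization of \eqref{mfde} at zero satisfies
(s1), and the matrix $R(A(0)^{-1}-\Gamma)$ is Hurwitz.
\end{lemma}
\begin{proof}
Let $(v,z)$ be an eigenvector of $\mathcal A_\pm(\omega)$ with eigenvalue $\lambda$. We
pair the equation with $(v,(\rho R)^{-1}z)$. The cross terms have no real part, and
$g'(0;a)=-a$, so
\[
(\Re\lambda)\big[\ip{v,v}+\ip{(\rho R)^{-1}z,z}\big]
\le-a_{\min}\ip{v,v}-\gamma_{\min}\ip{z,z}<0 .
\]
The matrix $A(0)$ is self-adjoint and negative definite. An eigenpair of
$R(A(0)^{-1}-\Gamma)$ therefore has
$\lambda\ip{R^{-1}z,z}=\ip{(A(0)^{-1}-\Gamma)z,z}<0$.
\end{proof}

\subsection{Homogeneous kinetics}

In this subsection $g=g(\cdot\,;a)$ with $0<a<\frac12$. The criterion \eqref{explicit}
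comes from the following bound on increments.

\begin{lemma}\label{l:incr}
Under \eqref{explicit} there is $h>0$ with $h^2<(1-2a)/4$ and the following property.
If $u\in[0,1]^\Z$ satisfies
\begin{equation}\label{super}
(\Delta u)_j+d_j^{-1}g(u_j)\le0,\qquad j\in\Z,
\end{equation}
then $u_{j+i}-u_j\le h$ for all $j$ and all $0\le i\le N$.
\end{lemma}
\begin{proof}
Set $q_j=\kappa_j(u_{j+1}-u_j)$ and $\epsilon=a^2/(4d_{\min})$. Since $-g\le a^2/4$ on
$[0,1]$, we have $q_{j-i}\ge q_j-i\epsilon$ for $i\ge0$. A sum of consecutive increments
of $u$ is at most one. If $q_j>0$, this gives
\[
\kappa_{\max}\ge\sum_{0\le i\le q_j/\epsilon}(q_j-i\epsilon)\ge\frac{q_j^2}{2\epsilon}.
\]
We can therefore take $h=N\sqrt{2\epsilon\kappa_{\max}}/\kappa_{\min}$.
\end{proof}

\begin{lemma}\label{l:front}
Under \eqref{explicit}, the front required in Corollary \ref{c:pulse} exists.
\end{lemma}
\begin{proof}
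Let $u\in(0,1)^N$ solve $\D u+G(u)=0$. At its smallest entry $g\le0$, so
$\min u_j\le a$. Lemma \ref{l:incr} gives $\max u_j\le a+h<(1+a)/2$. Hence
\[
(A(u)u)_j=g'(u_j)u_j-g(u_j)=u_j^2(1+a-2u_j)>0,
\]
and the self-adjoint matrix $A(u)$ has a positive eigenvalue. Let $(\phi,c)$ be given
by (CGW).

Suppose that $c\le0$. Then the sequence $\phi_j(j)$ satisfies \eqref{super}. So does
$u_j=\inf_{i\ge0}\phi_j(j+iN)$, because \eqref{super} is preserved by shifts over a
period and by infima. This sequence has $u_{j+N}\ge u_j$ and limits $0$ and $1$. With
$q_j$ as above, summation by parts gives
\[
\sum_j(\Delta u)_j(u_{j+N}-u_{j-N})=-\sum_j\kappa_j^{-1}q_j(q_{j+N}-q_{j-N})=0,
\]
since the last sum telescopes. Therefore
\begin{equation}\label{trap}
\sum_jd_j^{-1}g(u_j)(u_{j+N}-u_{j-N})\le0 .
\end{equation}
On each residue class modulo $N$ the factor $d_j^{-1}$ is constant. The remaining sum
is twice a trapezoidal sum for $\int_0^1g=(1-2a)/12$, with mesh at most $h$. As
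$|g''|\le4$ on $[0,1]$, the trapezoidal error is at most $h^2/3<(1-2a)/12$. This
contradicts \eqref{trap}. Hence $c>0$, and Lemma \ref{l:max}(b) gives $\phi'>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pulse}]
It remains to derive (HP) from the existence of the front. Set $u_*=2(1+a)/3<1$. The
symmetry of the cubic gives $g(u_*-u)=g(u_*)-g(u)$, and $g'\le-a$ outside $(0,u_*)$.
We take $P=p\mathbf1$ and $W=g(p)\mathbf1$, so that \eqref{slow} reads
\[
g'(p)p'=\vartheta_0\big(p-\gamma g(p)\big).
\]
The bound on $\gamma$ in \eqref{gamma} equals $u_*/g(u_*)$, so the right-hand side is
positive on $[u_*,1]$. Thus $p$ decreases from $p(0^+)=1$ to $u_*$ in finite time, and
we choose $\vartheta_0$ to make this time equal to one. This gives (iv).

We restart from $p(1^+)=u_*-1<0$, where $g$ again equals $g(u_*)$. Since
$p-\gamma g(p)<0$ for $p<0$, the solution increases to zero. This gives (i), and (ii)
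holds because $A(P)=\D+g'(p)$. Finally, $\phi_f=\phi$ and $\phi_b=u_*\mathbf1-\phi$
satisfy (iii).
\end{proof}

\section{Existence of travelling pulses}\label{s:ex}

Throughout this section and the next, $\mu_0$ satisfies (HP). We place the front at
$\xi=0$ and the back at $\xi=\sigma\gg1$, and we write $\rho=c\vartheta/\sigma$ with
$\vartheta$ unknown. The bounded solution of the second equation in \eqref{mfde} is
then $\ol w=K\ol u$, where
\begin{equation}\label{K}
(Ku)(\xi)=\int_0^\infty\vartheta Re^{-\vartheta R\Gamma y}\,u(\xi-\sigma y)\,dy .
\end{equation}
Let $C_0$ be the space of continuous $\R^N$-valued functions that vanish at
$\pm\infty$, and let $C_0^1=\{v\in C_0:v'\in C_0\}$. Let $P_c$ be the continuous
function that vanishes for $s\le0$ and has $P_c'=P'$ off $\{0,1\}$. It is Lipschitz,
since $P'=A(P)^{-1}W'$. Our approximate pulse is
\begin{equation}\label{app}
u^\sigma(\xi)=\int_0^1P_c\Big(\frac{\xi+y}\sigma\Big)dy
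+\phi_f(\xi)+\phi_b(\xi-\sigma)-P(1^-),\qquad w^\sigma=Ku^\sigma,
\end{equation}
with $K$ evaluated at $(\vartheta_0,\mu_0)$. The map $\sigma\mapsto u^\sigma\in C_0^1$
is bounded and continuous for $\sigma\ge1$.

\begin{proposition}\label{p:ex}
There are $\sigma_*,\delta_*>0$ such that for $\sigma\ge\sigma_*$ and
$|\mu-\mu_0|<\delta_*$ there is a triple $(\ol u,c,\vartheta)\in C_0^1\times\R^2$ for
which $(\ol u,K\ol u)$ solves \eqref{mfde} with $\rho=c\vartheta/\sigma$. The triple is
continuous in $\sigma$, and
\[
\nrm{\ol u-u^\sigma}_{C^1}+|c-c_0|+|\vartheta-\vartheta_0|\to0
\qquad\text{as }(\sigma,\mu)\to(\infty,\mu_0).
\]
\end{proposition}

We first list the local limits of \eqref{app}, setting $P(\pm\infty)=W(\pm\infty)=0$.

\begin{lemma}\label{l:loc}
Let $\sigma_n\to\infty$ and $\xi_n\in\R$. Along a subsequence,
$\xi_n/\sigma_n\to s\in[-\infty,\infty]$, the functions $w^{\sigma_n}(\cdot+\xi_n)$
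tend locally uniformly to $W(s)$, and $u^{\sigma_n}(\cdot+\xi_n)$ converges in
$C^1_{\rm loc}$ in one of the following ways.
\begin{itemize}
\item[(F)] $\xi_n$ converges, and the limit is a translate of $\phi_f$.
\item[(B)] $\xi_n-\sigma_n$ converges, and the limit is a translate of $\phi_b$.
\item[(S)] $|\xi_n|$ and $|\xi_n-\sigma_n|$ tend to infinity, and the limit is a
constant $\ol P\in\mathcal P$ that is a one-sided limit of $P$ at $s$.
\end{itemize}
In particular, $c_0(u^\sigma)'-\D u^\sigma-G(u^\sigma)+w^\sigma\to0$ uniformly as
$\sigma\to\infty$.
\end{lemma}
\begin{proof}
The limits of $u^{\sigma_n}$ can be read off from \eqref{app}. By dominated
convergence, the limit of $w^{\sigma_n}(\cdot+\xi_n)$ is
$\int_0^\infty\vartheta_0Re^{-\vartheta_0R\Gamma y}P(s-y)\,dy=W(s)$. In each case,
\eqref{slow} or \eqref{frontback} shows that the residual at $\xi_n$ tends to zero.
\end{proof}

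We will often pass to limits in linear first-order equations whose solutions and
forcing terms are locally uniformly bounded. The derivatives are then locally bounded
too. A subsequence therefore converges locally uniformly, and we may take the limit
in the integrated equation. We call the result a \emph{local limit}.

Write $[v]_0$ for the component of $v$ with $j=0$. We seek zeros of the map
$\mathcal F:C_0^1\times\R^2\to C_0\times\R^2$ given by
\[
\mathcal F(v,c,\vartheta)=\big(cu'-\D u-G(u)+Ku,\ [v]_0(0),\ [v]_0(\sigma)\big),
\qquad u=u^\sigma+v .
\]
For $\mu=\mu_0$, its derivative at $(0,c_0,\vartheta_0)$ is
\[
\mathcal J_\sigma(v,\hat c,\hat\vartheta)=
\big(c_0v'-\D v-DG(u^\sigma)v+\hat c\,(u^\sigma)'+z,\ [v]_0(0),\ [v]_0(\sigma)\big).
\]
Here $z=Kv+\hat\vartheta(\partial_\vartheta K)u^\sigma$ satisfies
$\nrm z_\infty\le C(\nrm v_\infty+|\hat\vartheta|)$ and
\begin{equation}\label{zeq}
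\sigma z'=\vartheta_0R(v-\Gamma z)+\hat\vartheta R(u^\sigma-\Gamma w^\sigma).
\end{equation}

\begin{lemma}\label{l:inv}
For large $\sigma$ the operator $\mathcal J_\sigma$ is invertible, and its inverse is
bounded uniformly in $\sigma$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:rest} and (MP), the operator $c_0\partial_\xi-\D-DG(0)+K$ is an
isomorphism from $C_0^1$ to $C_0$. Multiplication by $DG(u^\sigma)-DG(0)$ is compact
between these spaces. So $\mathcal J_\sigma$ is Fredholm of index zero, and a uniform
lower bound suffices. The equation controls $v'$, so if that bound fails there are
$\sigma_n\to\infty$ and $(v_n,\hat c_n,\hat\vartheta_n)$ with
\[
\nrm{v_n}_\infty+|\hat c_n|+|\hat\vartheta_n|=1,\qquad
\mathcal J_{\sigma_n}(v_n,\hat c_n,\hat\vartheta_n)\to0 .
\]
By \eqref{zeq} the functions $Z_n(s)=z_n(\sigma_ns)$ are uniformly bounded and
uniformly Lipschitz. We may assume that
$(\hat c_n,\hat\vartheta_n)\to(\hat c,\hat\vartheta)$ and that $Z_n\to Z$ locally
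uniformly.

\emph{The slow equation.} For $s\notin\{0,1\}$, every local limit of
$v_n(\cdot+\sigma_ns)$ is a bounded solution of $L_{P(s)}v=-Z(s)$. By Proposition
\ref{p:liou}(i) it equals the constant $A(P(s))^{-1}Z(s)$. Dominated convergence in
\eqref{zeq} gives
\begin{equation}\label{Zeq}
Z'=\vartheta_0R\big(A(P)^{-1}-\Gamma\big)Z+(\hat\vartheta/\vartheta_0)W' .
\end{equation}
On $(-\infty,0)$ the forcing vanishes and the matrix is Hurwitz by Lemma
\ref{l:rest}. As $Z$ is bounded, it vanishes on $(-\infty,0]$. Differentiating
\eqref{slow} shows that $W'$ solves the homogeneous form of \eqref{Zeq} on $(0,1)$.
Hence $Z(s)=(\hat\vartheta/\vartheta_0)\,sW'(s)$ on that interval.

\emph{The interfaces.} A local limit $v$ of $v_n$ solves $L_fv=-\hat c\,\phi_f'$ with
$[v]_0(0)=0$. Proposition \ref{p:liou}(ii) gives $\hat c=0$ and $v=0$. A local limit of
$v_n(\cdot+\sigma_n)$ solves $L_bv=-(\hat\vartheta/\vartheta_0)W'(1^-)$ with
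$[v]_0(0)=0$. Since $W'(1^-)>0$, the same argument gives $\hat\vartheta=0$ and $v=0$.
By \eqref{Zeq} we now have $Z=0$ on $\R$.

\emph{Conclusion.} We have shown that $\nrm{v_n}_\infty\to1$. Choose $\xi_n$ with
$|v_n(\xi_n)|\ge\frac12$ and apply Lemma \ref{l:loc}. The previous step excludes (F)
and (B). In case (S) we claim that $z_n(\cdot+\xi_n)\to0$ locally uniformly. For finite
$s$ this follows from $Z(s)=0$. For $s=\pm\infty$, the derivation of \eqref{Zeq} shows
that any limit of $Z_n(\cdot+\xi_n/\sigma_n)$ is a bounded solution of
$Z'=\vartheta_0R(A(0)^{-1}-\Gamma)Z$ on $\R$, and hence zero. A local limit of
$v_n(\cdot+\xi_n)$ is therefore a non-zero bounded solution of $L_{\ol P}v=0$. This
contradicts Proposition \ref{p:liou}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ex}]
The kernel in \eqref{K} is a smooth $L^1$-valued function of $(\vartheta,\mu)$ that
does not involve $\sigma$. The first and second derivatives of $\mathcal F$ in
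$(v,c,\vartheta,\mu)$ are thus bounded near $(0,c_0,\vartheta_0,\mu_0)$, uniformly in
$\sigma$. By Lemma \ref{l:loc}, $\mathcal F(0,c_0,\vartheta_0)\to0$ as
$(\sigma,\mu)\to(\infty,\mu_0)$.

By Lemma \ref{l:inv}, the map $\mathrm{id}-\mathcal J_\sigma^{-1}\mathcal F$ is
therefore a uniform contraction of a small fixed ball around $(0,c_0,\vartheta_0)$, for
$\sigma$ large and $\mu$ near $\mu_0$. Its fixed point lies within
$C\nrm{\mathcal F(0,c_0,\vartheta_0)}$ of the centre. It is continuous in $\sigma$
because $u^\sigma$, $K$ and the functional $v\mapsto[v]_0(\sigma)$ on $C_0^1$ are
norm-continuous in $\sigma$.
\end{proof}

\section{Spectral stability of travelling pulses}\label{s:spec}

This section proves the following result.

\begin{proposition}\label{p:spec}
If $\sigma_*$ is large enough and $\delta_*$ is small enough, then the pulses of
Proposition \ref{p:ex} are spectrally stable.
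\end{proposition}

Property (s1) is contained in Lemma \ref{l:rest}. For (s2) it suffices to consider a
sequence of pulses $(u_n,w_n)$ with $\sigma_n\to\infty$ and $\mu_n\to\mu_0$. Then
$c_n\to c_0$ and $\rho_n\sigma_n\to c_0\vartheta_0$, and $(u_n,w_n)$ has the local
limits listed in Lemma \ref{l:loc}. We write $L_n=c_n\partial_\xi-\D_n-DG_n(u_n)$. To
treat eigenfunctions and generalized eigenfunctions together, we take $b\in\C$ and
study
\begin{equation}\label{evp}
(L_n+\lambda)v=-z+bu_n',\qquad
(c_n\partial_\xi+\lambda+\rho_nR_n\Gamma_n)z=\rho_nR_nv+bw_n' .
\end{equation}
The pair $(u_n',w_n')$ solves this system with $\lambda=b=0$. For $\Re\lambda\ge0$,
every bounded solution satisfies
\begin{equation}\label{zint}
z(\xi)=\frac1{c_n}\int_0^\infty e^{-(\lambda+\rho_nR_n\Gamma_n)y/c_n}
\,[\rho_nR_nv+bw_n'](\xi-y)\,dy .
\end{equation}

\subsection{A one-sided weight}

We set $\nrm v_\eta=\sup_\xi e^{-\eta\xi}|v(\xi)|$.

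\begin{lemma}\label{l:weight}
Fix a sufficiently small $\eta>0$. There is $C>0$ such that for large $n$
\begin{equation}\label{wt1}
\nrm{u_n'}_\eta\le C,\qquad\nrm{w_n'}_\eta\le C\rho_n .
\end{equation}
Moreover, every bounded solution of \eqref{evp} with $\Re\lambda\ge0$ has
$\nrm v_\eta<\infty$ and
\begin{equation}\label{wt2}
\nrm z_\eta\le C\rho_n(\nrm v_\eta+|b|).
\end{equation}
\end{lemma}
\begin{proof}
Fix $n$ and a bounded solution, at first with $b=0$. Choose $0<\eta'\le\eta$ with
$c_n\eta'\le\frac12\rho_nr_{\min}\gamma_{\min}$. For $M\ge1$ let
$\chi(\xi)=\min\{e^{-\eta\xi},Me^{\eta'\xi}\}$. Then $\chi\in L^2$ and
$-\eta\le\chi'/\chi\le\eta'$. Since $\D_n$ is non-positive on $L^2$, we have
\[
\Re\ip{v',\chi^2v}_{L^2}\ge-\eta'\nrm{\chi v}_{L^2}^2,\qquad
\Re\ip{\D_nv,\chi^2v}_{L^2}\le C\eta\nrm{\chi v}_{L^2}^2,
\]
and the first bound also holds for each component of $z$. We pair \eqref{evp} with
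$\chi^2(v,(\rho_nR_n)^{-1}z)$ and take real parts. The cross terms cancel, and
$DG_n(u_n)\le-\frac12a_{\min}$ outside a compact interval. Hence
\[
(\tfrac12a_{\min}-C_1\eta)\nrm{\chi v}_{L^2}^2
+\tfrac12\gamma_{\min}\nrm{\chi z}_{L^2}^2\le C_2,
\]
where $C_1$ does not depend on $n$ or $M$, and $C_2$ does not depend on $M$. We take
$C_1\eta\le\frac14a_{\min}$ and let $M\to\infty$. This gives
$e^{-\eta\xi}(v,z)\in L^2$, and in particular $e^{-\eta\xi}(u_n',w_n')\in L^2$. For
$b\ne0$ the right-hand side therefore becomes $C_2(1+\nrm{\chi(v,z)}_{L^2})$, and the
conclusion is the same. The equation now gives
$e^{-\eta\xi}(v,z)\in H^1\subset L^\infty$.

By \eqref{zint} we have $\nrm z_\eta\le C(\rho_n\nrm v_\eta+|b|\nrm{w_n'}_\eta)$, and
likewise $\nrm{w_n'}_\eta\le C\rho_n\nrm{u_n'}_\eta$. It remains to bound
$\nrm{u_n'}_\eta$. Suppose that it tends to infinity along a subsequence, and choose
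$\xi_n$ with $e^{-\eta\xi_n}|u_n'(\xi_n)|\ge\frac12\nrm{u_n'}_\eta$. Since $u_n'$ is
uniformly bounded, $\xi_n\to-\infty$. A local limit of
$e^{-\eta\xi_n}u_n'(\cdot+\xi_n)/\nrm{u_n'}_\eta$ is then non-zero, is bounded by
$e^{\eta\xi}$ and solves $L_{\ol P}v=0$ with $\ol P=0$. This contradicts Proposition
\ref{p:liou}(i).
\end{proof}

We call a sequence of bounded solutions $(\lambda_n,v_n,z_n,b_n)$ of \eqref{evp}
\emph{critical} if $\lambda_n$ is bounded and
\[
\Re\lambda_n\ge0,\qquad|\Im\lambda_n|\le\pi c_n/N,\qquad
[v_n]_0(0)=0,\qquad\nrm{v_n}_\eta+|b_n|=1 .
\]

\begin{lemma}\label{l:conc}
A critical sequence has a subsequence along which $b_n\to0$, $\lambda_n\to0$ and
$e^{-\eta\sigma_n}v_n(\cdot+\sigma_n)\to\alpha\phi_b'$ locally uniformly, with
$\alpha\ne0$.
\end{lemma}
\begin{proof}
We may assume that $(\lambda_n,b_n)\to(\lambda,b)$. By \eqref{wt2}, a local limit $v$ of
$v_n$ solves $(L_f+\lambda)v=b\phi_f'$ with $[v]_0(0)=0$. If $\lambda\ne0$, then
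Proposition \ref{p:liou}(iii) gives $v=b\phi_f'/\lambda$, so $b=0$ and $v=0$. If
$\lambda=0$, then part (ii) applied to $\Re v$ and $\Im v$ gives the same conclusion.

Thus $\nrm{v_n}_\eta\to1$. Choose $\xi_n$ with
$e^{-\eta\xi_n}|v_n(\xi_n)|\ge\frac12$. The functions $e^{-\eta\xi_n}v_n(\cdot+\xi_n)$
are bounded by $e^{\eta\xi}$. By Lemma \ref{l:weight}, their forcing terms are bounded
by $C(\rho_n+|b_n|)e^{\eta\xi}$. A local limit is therefore a non-zero solution of a
homogeneous equation. Case (F) is excluded by $v=0$, and case (S) by Proposition
\ref{p:liou}(i). So (B) holds, and part (iii) of that proposition gives the result.
\end{proof}

\subsection{The eigenvalue at the back}

\begin{lemma}\label{l:none}
There are no critical sequences.
\end{lemma}
\begin{proof}
We pass to the subsequence of Lemma \ref{l:conc} and recentre at the back, writing
\[
(\tilde v_n,\tilde z_n)=e^{-\eta\sigma_n}(v_n,z_n)(\cdot+\sigma_n),\qquad
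(\tilde u_n,\tilde w_n)=(u_n,w_n)(\cdot+\sigma_n).
\]
Let $\tilde L_n$ be the corresponding translate of $L_n$. Put
$y_n=\tilde v_n-\alpha_n\tilde u_n'$, with $\alpha_n\to\alpha$ chosen so that
$[y_n]_0(0)=0$. Since $\tilde L_n\tilde u_n'=-\tilde w_n'$, we obtain
\begin{equation}\label{yeq}
(\tilde L_n+\lambda_n)y_n=(\alpha_n\tilde w_n'-\tilde z_n)
+(b_ne^{-\eta\sigma_n}-\lambda_n\alpha_n)\tilde u_n' .
\end{equation}
We have $e^{-\eta\sigma_n}=o(\rho_n)$, $|\tilde w_n'|\le C\rho_n$ and
$|\tilde z_n(\xi)|\le C\rho_ne^{\eta\xi}$. The right-hand side of \eqref{yeq} is
therefore bounded by
\begin{equation}\label{rhs}
C(\rho_n+|\lambda_n|)e^{\eta|\xi|}.
\end{equation}

Next we divide \eqref{zint} by $\rho_ne^{\eta\sigma_n}$ and recentre it. By
\eqref{wt1} the integrand is dominated by $Ce^{\eta(\xi-y)}$. Since $\lambda_n$, $b_n$
and $\rho_n$ tend to zero,
\[
\frac{\tilde z_n(\xi)}{\rho_n}\to\frac\alpha{c_0}R\int_0^\infty\phi_b'(\xi-y)\,dy
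=\frac\alpha{c_0}R\big(\phi_b(\xi)-P(1^-)\big).
\]
On the other hand, \eqref{mfde} gives
$\tilde w_n'/\rho_n\to c_0^{-1}R(\phi_b-\Gamma W(1))$. The terms with $\phi_b$ cancel,
so pointwise
\begin{equation}\label{sign}
\frac{\alpha_n\tilde w_n'-\tilde z_n}{\rho_n}\to\frac{\alpha}{c_0\vartheta_0}W'(1^-).
\end{equation}

We normalize by
\[
\nu_n=\rho_n+|\lambda_n|+\sup_\xi e^{-\eta|\xi|}|y_n(\xi)| .
\]
Along a subsequence, $\rho_n/\nu_n\to\hat\rho\ge0$ and
$\lambda_n/\nu_n\to\hat\lambda$ with $\Re\hat\lambda\ge0$, while
$y_n/(\alpha\nu_n)$ has a local limit $y=O(e^{\eta|\xi|})$. By
\eqref{yeq}--\eqref{sign},
\[
L_by=\frac{\hat\rho}{c_0\vartheta_0}W'(1^-)-\hat\lambda\phi_b',\qquad[y]_0(0)=0 .
\]
Since $W'(1^-)>0>\phi_b'$, both terms on the right have non-negative real part.
Proposition \ref{p:liou}(ii) applied to $\Re y$ gives $\hat\rho=\Re\hat\lambda=0$.
Applied to $\Im y$ it gives $\Im\hat\lambda=0$. It also shows that $y$ is a multiple of
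$\phi_b'$, so $y=0$.

For large $n$ we can therefore choose $\zeta_n$ with
$e^{-\eta|\zeta_n|}|y_n(\zeta_n)|\ge\nu_n/2$. We apply Lemma \ref{l:loc} to
$\xi_n=\sigma_n+\zeta_n$. Case (B) is excluded by $y=0$. In case (F) we have
$|y_n(\zeta_n)|\le C$, which gives $\nu_n\le Ce^{-\eta\sigma_n}=o(\rho_n)$ and
contradicts $\nu_n\ge\rho_n$. In case (S), consider
$e^{-\eta|\zeta_n|}y_n(\cdot+\zeta_n)/\nu_n$. These functions are bounded by
$e^{\eta|\xi|}$, and by \eqref{rhs} their forcing terms tend to zero locally uniformly.
A local limit is a non-zero solution of $L_{\ol P}v=0$, which contradicts Proposition
\ref{p:liou}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:spec}]
Otherwise (s2) fails for every pulse in a sequence as above. Write $U_n'=(u_n',w_n')$.
For each $n$ there is a bounded solution $V_n$ of \eqref{evp}. It is either an
eigenfunction that is not a multiple of $U_n'$, with $b_n=0$, or it has
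$(\lambda_n,b_n)=(0,1)$.

An eigenfunction yields solutions $e^{\lambda_nt}V_{n,j}(j+c_nt+\theta)$ of the
linearized LDE for all $\theta\in\R$. The right-hand side of that LDE is a bounded
operator on $\ell^\infty$, uniformly in $n$ and $\theta$. Hence $\Re\lambda_n\le C$.

Since $[u_n']_0(0)\to[\phi_f']_0(0)>0$, we can subtract a multiple $k_nU_n'$ from $V_n$
to achieve $[v_n]_0(0)=0$. This replaces $b_n$ by $b_n-\lambda_nk_n$. The new pair
$(v_n,b_n)$ is non-zero, since otherwise \eqref{zint} would give $z_n=0$ as well.
Normalizing it produces a critical sequence, contrary to Lemma \ref{l:none}.
\end{proof}

\section{Existence of travelling waves with fast sites}\label{s:fast}

We turn to \eqref{gen}. In suitable variables the limit $m\to0$ is a regular
perturbation of the wave equation, so no sign conditions on the kinetics are needed.

Let $T$ be the operator $-\Delta$ on $\F$, with zero values prescribed outside $\F$.
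It has one block for each maximal interval of $\F$ and each component of $u$. There
are finitely many different blocks. Each is symmetric and positive definite, with
non-positive off-diagonal entries. In terms of $y=u|_\F-\mathcal Ix$ we have
$(\Delta u)|_\F=-Ty$, so \eqref{gen} becomes
\begin{equation}\label{xy}
\dot x=X(x,y),\qquad\dot y=-m^{-1}Ty+Y(x,y).
\end{equation}
Here $X$ and $Y=f|_\F-\mathcal IX$ are $N$-periodic $C^3$ maps of finite range. They do
not depend on $m$ and they vanish at the end states. The reduced system is
$\dot x=X(x,0)$. We use the same letters for the induced maps on profiles.

\begin{lemma}\label{l:mult}
For $s\ge0$, the operator $E=(cm\partial_\xi+T)^{-1}$ on $H^s$ is $C^1$ in $c\ne0$.
Both $E$ and $\partial_cE$ are bounded uniformly in $m$ and in $c$ near $c_0$.
\end{lemma}
\begin{proof}
The symbol $T(\omega)$ is unitarily equivalent to the direct sum of the blocks of $T$
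over one period. Hence $T(\omega)\ge\tau_0>0$ for all $\omega$. Since $ic\omega m$ is
skew-Hermitian, the symbol of $E$ has norm at most $1/\tau_0$. Moreover,
$\partial_cE=-Em\partial_\xi E=-c^{-1}E(1-TE)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
The Fredholm property in (HS) implies the hypothesis of (MP) at $\lambda=0$. Otherwise
long, distant cut-offs of a plane wave would form a singular sequence for $\LL_0$.
Thus $\ol x_0'$ decays exponentially, and so do its derivatives. In particular
$X(\ol x_0,0)$ and $Y(\ol x_0,0)$ lie in $H^2$.

Write $x=\ol x_0+\tilde x$. The wave equations with a phase condition read
\[
\mathcal H_m(\tilde x,y,c):=
\big(cx'-X(x,y),\ y-EmY(x,y),\ \ip{\tilde x,\ol x_0'}_{L^2}\big)=0 .
\]
Let $s\in\{1,2\}$. Since $X$ and $Y$ are $C^3$, this is a $C^1$ map from
$H^{s+1}\times H^s\times\R$ to $H^s\times H^s\times\R$ near $(0,0,c_0)$. Let
$\mathcal H_0$ be the same map without the term $EmY$. By Lemma \ref{l:mult},
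$\mathcal H_m-\mathcal H_0=O(|m|)$ in $C^1$ on a fixed ball. The map $\mathcal H_0$
vanishes at $(0,0,c_0)$, where its derivative is
\[
(\tilde x,y,\hat c)\mapsto\big(\LL_0\tilde x+\hat c\,\ol x_0'-D_yX(\ol x_0,0)y,\ y,\
\ip{\tilde x,\ol x_0'}_{L^2}\big).
\]
For $s=0$ this linear map is invertible by (HS). Differentiating the equation gives
invertibility for $s=1,2$. By the contraction principle, $\mathcal H_m$ has exactly
one zero in a small fixed ball, at distance $O(|m|)$ from the centre. Taking $s=2$
gives \eqref{rate}.

Now consider any wave close to $(\ol U_0,c_0)$ in $H^1\times\R$. By the intermediate
value theorem, a small translate satisfies the phase condition. The equation
$cx'=X(x,y)$ shows that $\tilde x$ is small in $H^2$. Uniqueness thus follows from the
case $s=1$.
\end{proof}

The variables on $\Z\setminus\F$ form a closed subsystem of the reduced system. It is
usually enough to check the spectral hypotheses there.

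\begin{lemma}\label{l:tri}
Suppose that (HN) and (HW) hold and that $D_wg_j(U_j^\pm)$ is Hurwitz for $j\in\F$. If
the wave of the subsystem on $\Z\setminus\F$ satisfies (HS), then so does
$(\ol x_0,c_0)$. The same is true for spectral stability.
\end{lemma}
\begin{proof}
The operator $\LL_0+\lambda$ and the matrices $\mathcal A_\pm(\omega)$ are block
triangular. The additional diagonal blocks of the operator are
$c_0\partial_\xi-D_wg_j(\ol U_{0,j})+\lambda$ with $j\in\F$. For $\Re\lambda\ge0$ these
define ordinary differential equations that are uniformly exponentially stable in the
time $\xi/c_0$. They are therefore invertible on $L^2$ and on $L^\infty$. Solutions of
the linearized subsystem thus extend uniquely to the linearized reduced system, and
the Fredholm index is unchanged.
\end{proof}

We can now compare our hypotheses with those of \cite{SH}, using the labels of its
arXiv version. Its assumptions (HN1), (HW1) and (HW2) give our (HN) and (HW). Its
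(HN2) makes $D_wg_j(U_j^\pm)$ negative definite, so Lemma \ref{l:tri} applies. Its
(HS1) is (HS) for the even subsystem. Adding its (HS2)\footnote{The even subsystem
contains only shifts by $\pm2$, so its spectrum has period $\pi ic_0$. We therefore
read the exceptional set $2\pi ic_0\Z$ in that assumption as $\pi ic_0\Z$.} makes the
linearization of that subsystem Fredholm for all $\Re\lambda\ge0$. This gives (s1) by
the singular sequence argument above, and (s2) then follows from (MP).

\section{Nonlinear stability}\label{s:nl}

In this section we prove Theorem \ref{t:stab} and deduce the remaining results. We
work under its hypotheses and allow $\F=\emptyset$, in which case $y$ and $m$ are
absent. By (s1) and (MP), $\LL_0+\lambda$ is Fredholm for $\lambda\ge0$. It is
invertible for large $\lambda$, so its index is zero, and (s2) gives (HS). After
reflecting the lattice we may assume that $c_0>0$.

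We write \eqref{xy} as $\dot V=-H_mV+\mathcal N(V)$, with $V=(x,y)$ and
$H_m=\diag(0,m^{-1}T)$. Let $V_m(t)$ be the wave of Theorem \ref{t:ex} in these
variables, and let $V_0(t)=(x_0(t),0)$ be the reduced wave. Put $t_m=N/c_m$ and
$(SV)_j=V_{j-N}$. Let $\mathcal T_m$ be the time-$t_m$ map followed by $S$. It fixes
each point $V_m(\theta)$, and we denote its derivative there by $M_{m,\theta}$. Finally,
let $\Phi(t)$ be the solution operator of $\dot x=B(t)x$ with
$B(t)=D_xX(x_0(t),0)$, and set $M_0=S\diag(\Phi(t_0),0)$.

\begin{lemma}\label{l:mono}
On $\ell^1$ and on $\ell^\infty$, the operator $M_0$ has the algebraically simple
eigenvalue $1$, with eigenvector $\dot V_0(0)$. The rest of its spectrum is a compact
subset of the open unit disc.
\end{lemma}
\begin{proof}
It suffices to study $M=S\Phi(t_0)$, which has $M^l=S^l\Phi(lt_0)$. It fixes
$\dot x_0(0)$, which lies in $\ell^1$ by (MP).

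Let $B_\pm$ be the linearizations at the end states. For $\Re\lambda\ge0$, property
(s1) shows that the symbol of $\lambda-B_\pm$ has an analytic inverse, whose Fourier
coefficients are summable. So the spectrum of the bounded operators $B_\pm$ lies in
the open left half-plane, and $\nrm{e^{tB_\pm}}\to0$ as $t\to\infty$.

Let $\chi_+$ and $\chi_-$ be the cut-offs to $j\ge0$ and $j<0$. The band matrices
$B(t)\chi_\pm-\chi_\pm B_\pm$ have entries that vanish at infinity, so they are compact.
By Duhamel's formula, $\Phi(t)-\chi_+e^{tB_+}-\chi_-e^{tB_-}$ is compact. A power of
$M$ thus has essential norm less than one. Outside some disc of radius less than one,
the spectrum of $M$ therefore consists of finitely many eigenvalues of finite
multiplicity.

Suppose that $Mx^0=e^{\lambda t_0}x^0$ with $x^0\ne0$, $\Re\lambda\ge0$ and
$|\Im\lambda|\le\pi/t_0$. The function $x(t)=e^{-\lambda t}\Phi(t)x^0$ satisfies
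$Sx(t+t_0)=x(t)$. Hence $x_j(t)=v_j(j+c_0t)$ for a bounded profile $v$ that is
$N$-periodic in $j$ and solves $(\LL_0+\lambda)v=0$. By (s2), $\lambda=0$ and $x^0$ is a
multiple of $\dot x_0(0)$. If $(M-1)x^0=t_0\dot x_0(0)$, we apply the same argument to
$x(t)=\Phi(t)x^0-t\dot x_0(t)$. It yields a bounded solution of
$\LL_0v=-c_0\ol x_0'$, which (s2) excludes.
\end{proof}

Consequently $M_0^l$ converges in norm on $\ell^1$ and $\ell^\infty$ to the spectral
projection $\Pi_0Z=\zeta(Z)\dot V_0(0)$, where $|\zeta(Z)|\le C\nrm Z_{\ell^\infty}$. By
the Riesz-Thorin theorem we can fix $l\ge1$ with
\begin{equation}\label{quarter}
\nrm{M_0^l-\Pi_0}_{\ell^p\to\ell^p}\le\tfrac14,\qquad1\le p\le\infty .
\end{equation}

\begin{lemma}\label{l:stiff}
The following hold uniformly for $1\le p\le\infty$ and small $|m|$, $|\theta|$ and
$\nrm Z_{\ell^p}$.
\begin{itemize}
\item[(i)] The solution starting at $V_m(\theta)+Z$ stays within $C\nrm Z_{\ell^p}$ of
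$V_m(\theta+t)$ in $\ell^p$ for $0\le t\le lt_m$, and
\[
\nrm{\mathcal T_m^l(V_m(\theta)+Z)-V_m(\theta)-M_{m,\theta}^lZ}_{\ell^p}
\le C\nrm Z_{\ell^p}^2 .
\]
\item[(ii)] $\nrm{M_{m,\theta}-M_0}_{\ell^p\to\ell^p}\le C(|m|+|\theta|)$.
\item[(iii)] $\dot V_m(\theta)\to\dot V_0(0)$ in $\ell^1$ as $(m,\theta)\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
On a block of $T$ the vector $\mathbf e=T^{-1}\mathbf1$ is positive. It satisfies
$m^{-1}T\mathbf e\ge\tau|m|^{-1}\mathbf e$ for some $\tau>0$ that does not depend on $m$.
As $e^{-tm^{-1}T}$ preserves positivity, it maps $\mathbf e$ below
$e^{-\tau t/|m|}\mathbf e$. The blocks have size less than $N$, so with
$\Pi=\diag(1,0)$ we obtain
\begin{equation}\label{layer}
\nrm{e^{-tH_m}-\Pi}_{\ell^p\to\ell^p}\le Ce^{-\tau t/|m|},\qquad t\ge0 .
\end{equation}
In particular $e^{-tH_m}$ is uniformly bounded. On bounded subsets of $\ell^\infty$ the
operator $D\mathcal N$ is bounded on $\ell^p$, and the Taylor remainder of $\mathcal N$
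is at most $C\nrm Z_{\ell^\infty}\nrm Z_{\ell^p}$. Variation of constants and Gronwall's
inequality give (i).

We have $M_{m,\theta}=S\Psi(t_m)$, where
\[
\Psi(t)=e^{-tH_m}+\int_0^te^{-(t-s)H_m}D\mathcal N(V_m(\theta+s))\Psi(s)\,ds .
\]
The operator $\Psi_0=\diag(\Phi,0)$ solves the same equation with $\Pi$ in place of the
exponentials and $V_0(s)$ in place of $V_m(\theta+s)$. By \eqref{rate} and
\eqref{layer}, for $0\le t\le2t_0$,
\[
\nrm{\Psi(t)-\Psi_0(t)}\le Ce^{-\tau t/|m|}+C(|m|+|\theta|)
+C\int_0^t\nrm{\Psi(s)-\Psi_0(s)}\,ds .
\]
Gronwall's inequality and $t_m-t_0=O(|m|)$ give (ii).

Let $\Pi_{m,\theta}$ be the spectral projection of $M_{m,\theta}$ for a small circle
around $1$. By (ii) it has rank one and converges to $\Pi_0$, on both $\ell^1$ and
$\ell^\infty$. The vector $\dot V_m(\theta)\in\ell^\infty$ is fixed by $M_{m,\theta}$, so
it is a multiple of $\Pi_{m,\theta}\dot V_0(0)\in\ell^1$. The factor tends to one,
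because \eqref{rate} gives $\dot V_m(\theta)\to\dot V_0(0)$ in $\ell^\infty$. This proves
(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stab}]
Define $Z^+$ by
\[
\mathcal T_m^l(V_m(\theta)+Z)=V_m\big(\theta+\zeta(Z)\big)+Z^+ .
\]
By Lemma \ref{l:stiff}, $Z^+=(M_0^l-\Pi_0)Z+o(1)\nrm Z_{\ell^p}$ in $\ell^p$ as
$(m,\theta,Z)\to0$, uniformly in $p$. In view of \eqref{quarter} there is $\delta_1>0$
such that $\nrm{Z^+}_{\ell^p}\le\frac12\nrm Z_{\ell^p}$ whenever $|m|$, $|\theta|$ and
$\nrm Z_{\ell^p}$ are at most $\delta_1$.

We iterate from $\theta_0=0$ and an initial perturbation of size $O(E_0)$. After $i$
steps we have $\nrm{Z_i}_{\ell^p}+|\theta_{i+1}-\theta_i|\le C2^{-i}E_0$. For small
$E_0$ the phases stay below $\delta_1$ and converge to a limit $\theta_\infty$. By Lemma
\ref{l:stiff}(iii), the $i$-th iterate lies within $C2^{-i}E_0$ of $V_m(\theta_\infty)$.

The shift $S$ is an isometry that commutes with the flow, and Lemma \ref{l:stiff}(i)
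covers the intermediate times. This gives \eqref{nlstab} with
$\beta=(\log2)/(2lt_0)$. The change of variables between $(u,w)$ and $(x,y)$ is bounded
in both directions, uniformly in $p$ and $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pulse}]
Choose $\sigma_*$ and $\delta_*$ as in Propositions \ref{p:ex} and \ref{p:spec}, such
that $c/c_0$ and $\vartheta/\vartheta_0$ lie in $(\frac12,2)$. For fixed $\mu$ the
function $\sigma\mapsto\rho=c\vartheta/\sigma$ is continuous and tends to zero. It
therefore takes every positive value below $\rho_*=c_0\vartheta_0/(4\sigma_*)$, and
$\rho\to0$ forces $\sigma\to\infty$. The resulting pulses are spectrally stable.
Theorem \ref{t:stab} with $\F=\emptyset$ shows that they are nonlinearly stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mix}]
At $m=0$ the flux $\kappa_j(u_{j+1}-u_j)$ is constant for $j_i\le j<j_{i+1}$ and equals
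$\tilde\kappa_i(u_{j_{i+1}}-u_{j_i})$. The subsystem on $\Z\setminus\F$ is thus
\eqref{fhn} with the stated coefficients. Their period $\tilde N$ is the number of
sites outside $\F$ in one period. For small $\rho$, Theorem \ref{t:pulse} provides a
spectrally stable pulse $(\tilde U,\tilde c)$.

In the original labelling this pulse has speed $c=\tilde cN/\tilde N$ and profiles
$\tilde U_i(i+(\xi-j_i)\tilde N/N)$. This substitution conjugates the linearizations,
maps plane waves to plane waves and has $c/N=\tilde c/\tilde N$. It therefore preserves
(s1) and (s2). For $j\in\F$ the equation
$c\ol w_j'=\rho r_j(\ol u_j-\gamma_j\ol w_j)$ has a unique bounded solution, which
vanishes at $\pm\infty$. So (HN) and (HW) hold, and we conclude with Lemma \ref{l:tri}
and Theorems \ref{t:ex} and \ref{t:stab}.
\end{proof}

\end{document}
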